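# Near-optimal oracle complexity for pseudo-monotone stochastic variational inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose multiscale cutting methods for stochastic variational inequalities with a pseudo-monotone operator, a possibly unbounded feasible set and multiplicative noise. For Lipschitz operators, the best known oracle complexity for reaching residual $\varepsilon$ is of order $\varepsilon^{-4}$. We reduce it to $\tilde O(\varepsilon^{-2})$, with no dependence on the dimension, only second moments and no knowledge of the problem parameters. More generally, for an oracle that is $(L,\delta)$-Hölder continuous in mean square, we show that the minimax complexity is $\sigma^2\varepsilon^{-2}+D^2(L/\varepsilon)^{2/\delta}$ up to logarithmic factors. Here $\sigma^2$ is the variance at a solution and $D$ bounds the initial distance to it. The Lipschitz rate reverts to $\varepsilon^{-4}$ if pseudo-monotonicity is weakened to the Minty condition, or if only a single-point oracle with bounded variance is available.

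## 1. Introduction

Let $X\subset\mathbb R^d$ be nonempty, closed and convex, with projection $\Pi$ and normal cone $\mathcal N_X$. Let $F:\Xi\times X\to\mathbb R^d$ be measurable, and let $\xi$ be a random element of $\Xi$ with $\mathbb E\|F(\xi,x)\|^2<\infty$ for $x\in X$. Put
$$T(x):=\mathbb E F(\xi,x),\qquad \sigma(x)^2:=\mathbb E\|F(\xi,x)-T(x)\|^2 .$$
The *stochastic variational inequality* (SVI) asks for $x^*\in X$ with $\langle T(x^*),x-x^*\rangle\ge0$ for all $x\in X$. Its solution set is $X^*$. We measure accuracy by the natural and tangent residuals,
$$r(x):=\|x-\Pi[x-T(x)]\|\ \le\ \operatorname{res}(x):=\operatorname{dist}\big(0,T(x)+\mathcal N_X(x)\big).$$

A method has access to i.i.d. copies $\xi_1,\xi_2,\dots$ of $\xi$. An *oracle call* evaluates $F(\xi_j,x)$ for one sample, new or old, at one point $x\in X$. The *oracle complexity* is the number of calls. We make two assumptions.

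**Assumption 1.1 (Mean-square Hölder continuity).** There are $L>0$ and $\delta\in(0,1]$ such that $\mathbb E\|F(\xi,x)-F(\xi,y)\|^2\le L^2\|x-y\|^{2\delta}$ for all $x,y\in X$.

**Assumption 1.2 (Consistency and pseudo-monotonicity).** $X^*\ne\emptyset$, and $\langle T(x),y-x\rangle\ge0$ implies $\langle T(y),y-x\rangle\ge0$ for all $x,y\in X$.

By the inequalities of Jensen and Minkowski,
$$\|T(x)-T(y)\|\le L\|x-y\|^\delta,\qquad \sigma(x)\le\sigma(y)+L\|x-y\|^\delta. \tag{1.1}$$
In particular, the variance may be unbounded on $X$.

### 1.1. Related work, proposed methods and contributions

Throughout, $\varepsilon$ is a tolerance for the residual, not for its square.

Our starting point is the paper of Iusem, Jofré, Oliveira and Thompson [1]. They assume pseudo-monotonicity and that $F(\xi,\cdot)$ is Lipschitz with a random modulus, with fourth moments when $X$ is unbounded. This implies Assumption 1.1 with $\delta=1$. Their line search extragradient method needs no knowledge of $L$. It reaches $\mathbb E r^2\le\varepsilon^2$ with $\tilde O(d\,\varepsilon^{-4})$ oracle calls. For $\delta<1$ they prove convergence without a rate.

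The exponent $4$ also appears in [2, 3, 4, 5] and in the recent parameter-free method of Xiao, Shanbhag and Xie [6]. To our knowledge it has not been improved for pseudo-monotone operators. A lower bound of order $\varepsilon^{-4}$ is reported in [7] for the larger weak Minty class, with a fresh sample at each call. With exact evaluations, Dang and Lan [8] obtain $O(\varepsilon^{-2/\delta})$.

For *monotone* operators, the exponent was lowered to $3$ in [9] and then to $2$, first without constraints [10] and recently with them [11, 12, 13]. These methods rely on anchoring or on adding strongly monotone terms to $T$, in the spirit of [14]. Such terms can destroy pseudo-monotonicity.

We instead restrict the problem to balls, which preserves pseudo-monotonicity. The recursive procedure below finds a direction that separates the center of a ball from the solutions. It does so by combining such directions for balls that are $q$ times smaller. The symbol $\operatorname{Mean}(Z;b)$ denotes a robust estimate of $\mathbb EZ(\xi)$ from $B$ blocks of $b$ fresh samples (Lemma 2.2).

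> **Algorithm 1 (Multiscale cutting method).**
>
> INITIALIZATION: Choose $x^0\in X$, $R>0$, $N\ge40$ and $\beta\in(0,1)$. Let $m$ be the largest integer with $(40m\ln(em))^m\le N$. Set
> $$q=N^{1/m},\quad \ell=q-1,\quad \rho_j=Rq^{j-m},\quad \omega=\frac1{8m},\quad \theta=\frac{\omega^2}{4q},\quad \bar P=\frac{4m}{\theta},$$
> $$K=\Big\lceil \frac{q^2}{(1-\omega)^2}\Big\rceil+\lceil3q\ln\bar P\rceil,\qquad B=\lceil 8\ln(5N^2/\beta)\rceil .$$
>
> MAIN STEP: Run $\mathrm{Cut}\big(m,x^0,\operatorname{Mean}(F(\cdot,x^0);\lceil N^2\rceil)\big)$. Among the recorded pairs $(y,\mu)$, output the point $y$ with the smallest $\mu$.
>
> PROCEDURE $\mathrm{Cut}(j,c,\tau)$:
>
> 1. If $\operatorname{dist}(c,X)\ge\rho_j$, return $(c-\Pi c)/\|c-\Pi c\|$.
> 2. If $j=0$, find and record $y\in X\cap\mathbb B[c,\rho_0]$ and $\mu\ge0$ with
> $$\mu(c-y)/\rho_0-\tau\in\mathcal N_X(y),\qquad \mu\,(\rho_0-\|c-y\|)=0. \tag{1.2}$$
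> Return $(c-y)/\rho_0$ if $\mu>0$, and any unit vector otherwise.
> 3. If $j\ge1$, set $s_0=0$ and $P_0=1$. For $k=0,\dots,K-1$, compute
> $$c_k=c-\rho_{j-1}s_k,\qquad \tau_k=\tau+\operatorname{Mean}\big(F(\cdot,\Pi c_k)-F(\cdot,\Pi c);\lceil m^2q^{2j}\rceil\big),$$
> $$g_k=\mathrm{Cut}(j-1,c_k,\tau_k),\qquad t_k=(\|s_k+g_k\|-\ell)_+,$$
> $$s_{k+1}=\frac{s_k+g_k}{1+t_k/\ell},\qquad P_{k+1}=(1+t_k/\ell)P_k .$$
> As soon as $P_{k+1}\ge\bar P$, return $s_{k+1}/\ell$. If this never happens, return any unit vector.

> **Algorithm 2 (Parameter-free method).**
>
> INITIALIZATION: Choose $x^0\in X$ and $N\ge40$. Set $\beta=N^{-5}$, $I=\lceil\log_2(2N)\rceil$ and $B$ as above.
>
> MAIN STEP: For $i=1,\dots,I$, let $y_i$ be the output of Algorithm 1 with $R=2^i$. Compute $\tau_i=\operatorname{Mean}(F(\cdot,y_i);\lceil N^2\rceil)$ and
> $$V_i=\|y_i-\Pi[y_i-\tau_i]\|+\|y_i-x^0\|/N .$$
> Output the point $y_i$ with the smallest $V_i$.

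The parameter $N$ only fixes the budget. Our contributions are the following.

(i) *Near-optimal oracle complexity.* For any $x^*\in X^*$ with $2\|x^0-x^*\|\le R$, Algorithm 1 finds a point with $\operatorname{res}\le\varepsilon$, with high probability, in
$$\tilde O\big(1+\sigma(x^*)^2\varepsilon^{-2}+R^2(L/\varepsilon)^{2/\delta}\big)$$
oracle calls (Corollary 4.2). It does not use $L$, $\delta$ or $\sigma(x^*)$. Both terms are necessary up to logarithms, for every $\delta\in(0,1]$ (Theorem 6.1).

(ii) *No problem parameters.* Algorithm 2 also dispenses with $R$. In the Lipschitz setting of [1], it reaches $\mathbb Er^2\le\varepsilon^2$ with $\tilde O(\varepsilon^{-2})$ calls in place of $\tilde O(d\,\varepsilon^{-4})$ (Theorem 5.1).

(iii) *The role of the assumptions.* The analysis in [1] uses pseudo-monotonicity only through the *Minty condition*: $\langle T(y),y-x^*\rangle\ge0$ for all $y\in X$. Under that condition alone, we show that $\varepsilon^{-4}$ is unavoidable, even for additive Gaussian noise. The same is true, up to logarithms, for pseudo-monotone operators with a single-point oracle of bounded variance (Theorem 6.2).

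Several ingredients come from earlier work. Separating hyperplanes are classical for these problems [15, 16], and ball-constrained subproblems were used for convex minimization in [17]. The estimates $\tau_k$ are a form of nested variance reduction [18]. The robust mean is from [19, 20]. The lower bounds use string guessing [21], rarely informative oracles [22] and a theorem of Rubinstein [23]. The main new ingredient is Lemma 3.4, which enlarges the radius of a cut with almost no loss in accuracy or cost.

Section 2 gives preliminaries and Section 3 develops the theory of cuts. Sections 4 and 5 analyze the two algorithms. Section 6 contains the lower bounds and Section 7 discusses the constants. Three lemmas are proved in the Appendix.

## 2. Preliminaries and notation

The norm is Euclidean and $\mathbb B[c,\rho]$ is a closed ball. The letter $C$ denotes universal constants. The notation $\tilde O$ hides logarithmic factors and constants depending only on $\delta$. Ties are broken by fixed Borel rules.

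For $c\in\mathbb R^d$ and $\rho>0$, define
$$M(c,\rho):=\{z\in X:\ \langle T(y),y-z\rangle\ge0\ \text{ for all }y\in X\cap\mathbb B[c,\rho]\}.$$
A smaller ball gives a larger set. Pseudo-monotonicity enters only through the next lemma.

**Lemma 2.1 (Local Minty points).** *Let $T$ be continuous and satisfy Assumption 1.2. Then $X^*\subset M(c,\rho)$. If $X$ meets $\mathbb B[c,\rho]$, then so does $M(c,\rho)$.*

*Proof.* The first claim is immediate. For the second, the variational inequality on the compact convex set $X\cap\mathbb B[c,\rho]$ has a solution [24, Corollary 2.2.5]. By pseudo-monotonicity, this solution lies in $M(c,\rho)$. ∎

**Lemma 2.2 (Robust mean [19, 20]).** *Let $Z(\xi)$ be a random vector with $\mathbb E\|Z-\mathbb EZ\|^2\le v^2$. Form $B$ independent averages of $b$ samples each. Around each average, take the smallest ball containing more than half of the averages. Let $\operatorname{Mean}(Z;b)$ be the center of the smallest of these balls. Then*
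$$\mathbb P\big(\|\operatorname{Mean}(Z;b)-\mathbb EZ\|>6v/\sqrt b\big)\le e^{-B/8}.$$

**Lemma 2.3 (Parameters).** *In Algorithm 1, we have $m\le\ln N$, $40\le q\le C\ln N$, and $K^i\le4q^{2i}$ for $0\le i\le m$.*

Algorithm 1 is well defined. In step 2, $X$ meets the interior of the ball. Hence (1.2) is the optimality system for minimizing $\langle\tau,\cdot\rangle$ over $X\cap\mathbb B[c,\rho_0]$, and it has a solution.

In step 3, $s_{k+1}$ is the projection of $s_k+g_k$ onto $\mathbb B[0,\ell]$. Therefore
$$\mathbb B[c_k,\rho_{j-1}]\subset\mathbb B[c,\rho_j]. \tag{2.1}$$
When $P_{k+1}$ first reaches $\bar P$, we have $t_k>0$ and so $\|s_{k+1}\|=\ell$. Thus every call returns a unit vector. The first call at each level is centered at $x^0$, so at least one pair is recorded. All recorded points lie in $\mathbb B[x^0,R]$.

## 3. A multiscale theory of approximate cuts

This section is deterministic. Its goal is to show that Algorithm 1 tolerates arbitrary errors whose size is within a polylogarithmic factor of the target accuracy.

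**Theorem 3.1 (Stability under biased evaluations).** *Let $T$ be continuous and satisfy Assumption 1.2. Let $x^*\in X^*$ and $R\ge2\|x^0-x^*\|$. Suppose that $\|\tau-T(y)\|\le\Delta$ at every execution of step 2. Then the output $\hat x$ of Algorithm 1 satisfies*
$$\operatorname{res}(\hat x)\le(1+2/\theta)\Delta\le513\,qm^2\Delta .$$

**Definition 3.2 (Cut).** A unit vector $g$ is a *$\vartheta$-cut for $(c,\rho)$* if
$$\langle g,c-z\rangle\ge\rho-\vartheta(\rho+\|c-z\|)\qquad\text{for all }z\in M(c,\rho).$$

The proof has three steps. If every recorded $\mu$ is large, the smallest balls have accurate cuts. Accurate cuts then propagate to all larger radii. Finally, the largest ball has no accurate cut, because a solution lies well inside it.

### 3.1. Cuts for the smallest balls

**Lemma 3.3 (Initial cuts).** *Step 1 returns a $0$-cut for $(c,\rho_j)$. In step 2, if $\|\tau-T(y)\|\le\Delta$, then $\operatorname{res}(y)\le\mu+\Delta$. If also $\mu>0$, the returned vector is a $(\Delta/\mu)$-cut for $(c,\rho_0)$.*

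*Proof.* In step 1, the returned $g$ satisfies $\langle g,\Pi c-z\rangle\ge0$ for $z\in X$. Hence $\langle g,c-z\rangle\ge\|c-\Pi c\|\ge\rho_j$.

In step 2, the residual bound follows from (1.2). Let $\mu>0$, $g=(c-y)/\rho_0$ and $z\in M(c,\rho_0)$. By (1.2),
$$\mu\langle g,y-z\rangle\ge\langle\tau,y-z\rangle\ge\langle T(y),y-z\rangle-\Delta\|y-z\|\ge-\Delta(\rho_0+\|c-z\|).$$
Since $\langle g,c-y\rangle=\rho_0$, the claim follows. ∎

### 3.2. From one radius to the next

**Lemma 3.4 (Enlarging a cut).** *Suppose that $\mathrm{Cut}(j,c,\tau)$ reaches step 3, and that each $g_k$ is a $\vartheta$-cut for $(c_k,\rho_{j-1})$, with $\vartheta\le\theta$. Then the test $P_{k+1}\ge\bar P$ succeeds for some $k<K$, and the returned vector is a $\vartheta'$-cut for $(c,\rho_j)$, where*
$$\vartheta'=\frac{\vartheta}{1-2\omega}+\frac1{\bar P}.$$

*Proof.* **PART 1 (A potential inequality).** Fix $z\in M(c,\rho_j)$ and put
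$$a=\frac{c-z}{\rho_{j-1}},\qquad E=\vartheta(q+\|a\|),\qquad \Psi(s)=\|s\|^2-2\langle s,a\rangle+q^2-1 .$$
By (2.1), $z\in M(c_k,\rho_{j-1})$. Since $c_k-z=\rho_{j-1}(a-s_k)$ and $\|s_k\|\le q-1$, the cut property gives $\langle g_k,a-s_k\rangle\ge1-E$. Thus $p=s_k+g_k$ satisfies
$$\Psi(p)=\Psi(s_k)+1-2\langle g_k,a-s_k\rangle\le\Psi(s_k)-1+2E .$$

Next we claim that
$$(1+t_k/\ell)\Psi(s_{k+1})=\Psi(p)+2t_k-t_k^2 .$$
This is trivial if $t_k=0$. Otherwise $\|p\|=\ell+t_k$ and $\|s_{k+1}\|=\ell$. Since $q^2-1=\ell^2+2\ell$, both sides then equal $2(\ell+t_k)(\ell+1)-2\langle p,a\rangle$.

Combining the two relations gives
$$(1+t_k/\ell)\Psi(s_{k+1})\le\Psi(s_k)-(1-t_k)^2+2E .$$
Multiply by $P_k$ and sum. With $S_k:=\sum_{i<k}P_i\ge k$, we obtain, for every computed $s_k$,
$$P_k\Psi(s_k)+\sum_{i<k}P_i(1-t_i)^2\le q^2-1+2ES_k. \tag{3.1}$$

**PART 2 (Termination).** By Lemma 2.1, we may choose $z$ with $\|a\|\le q$. For this choice,
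$$\Psi(s_k)\ge(q-\|s_k\|)^2-1\ge0,\qquad 2E\le4\theta q=\omega^2 .$$
Hence $\sum_{i<k}P_i(1-t_i)^2\le q^2+\omega^2S_k$. The update of $P_k$ gives $\sum_{i<k}P_it_i=\ell(P_k-1)$. By the Cauchy–Schwarz inequality,
$$S_k-\ell(P_k-1)=\sum_{i<k}P_i(1-t_i)\le\sqrt{S_k(q^2+\omega^2S_k)}\le q\sqrt{S_k}+\omega S_k ,$$
that is,
$$\ell(P_k-1)\ge(1-\omega)S_k-q\sqrt{S_k}. \tag{3.2}$$
This inequality no longer involves $z$.

Put $S^\circ=q^2/(1-\omega)^2$, $k_0=\lceil S^\circ\rceil$ and $\gamma=(1-\omega)/(2\ell)$. For $k\ge k_0$ we have $S_k\ge S^\circ$. The right side of (3.2) then satisfies
$$(1-\omega)\sqrt{S_k}\,\big(\sqrt{S_k}-\sqrt{S^\circ}\big)\ge\tfrac12(1-\omega)(S_k-S^\circ).$$
Hence $P_k\ge Q_k:=1+\gamma(S_k-S^\circ)$. It follows that $Q_{k+1}=Q_k+\gamma P_k\ge(1+\gamma)Q_k$, with $Q_{k_0}\ge1$. Since $\ln(1+\gamma)\ge\gamma/(1+\gamma)\ge1/(3q)$, we get
$$P_k\ge e^{(k-k_0)/(3q)} .$$
By the definition of $K$, the test succeeds within $K$ steps.

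**PART 3 (Accuracy).** Let $k$ be the first index with $P_k\ge\bar P=16mq/\omega^2$, and let $g=s_k/\ell$. Since each $t_i\le1$,
$$S_k\ge\ell(P_k-1)\ge q^2/\omega^2 .$$
So $q\sqrt{S_k}\le\omega S_k$, and (3.2) yields $\ell P_k\ge(1-2\omega)S_k$.

Now let $z\in M(c,\rho_j)$ be arbitrary. As $\|s_k\|=\ell$, we have $\Psi(s_k)=2\ell(q-\langle g,a\rangle)$. By (3.1),
$$q-\langle g,a\rangle\le\frac{q+1}{2P_k}+\frac{ES_k}{\ell P_k}\le\frac q{\bar P}+\frac{E}{1-2\omega}\le\vartheta'(q+\|a\|).$$
Multiplying by $\rho_{j-1}$ finishes the proof. ∎

### 3.3. The proof of Theorem 3.1

By Lemma 3.3, it suffices to show that some recorded $\mu$ is at most $2\Delta/\theta$. Suppose not. Define
$$\vartheta_0=\theta/2,\qquad \vartheta_{j+1}=\frac{\vartheta_j}{1-2\omega}+\frac1{\bar P}.$$
Bernoulli's inequality gives $(1-2\omega)^m\ge3/4$. Therefore, for $j\le m$,
$$\vartheta_j\le\tfrac43\big(\theta/2+m/\bar P\big)=\theta .$$
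By Lemmas 3.3 and 3.4 and induction on $j$, every call at level $j$ returns a $\vartheta_j$-cut. In particular, the top call returns a $\theta$-cut $g$ for $(x^0,R)$. Since $x^*\in M(x^0,R)$,
$$R/2\ge\langle g,x^0-x^*\rangle\ge R-\tfrac32\theta R>R/2 ,$$
a contradiction. ∎

## 4. Analysis of Algorithm 1 for Hölder continuous operators

It remains to control the estimates $\tau$. The number of calls at level $j$ decays like $q^{-2j}$, while their batch size grows like $q^{2j}$. So the same cost bound holds at every level.

**Theorem 4.1 (Rate of convergence).** *Algorithm 1 makes at most $CN^2(\ln N)^5\ln(N/\beta)$ oracle calls. Let Assumptions 1.1 and 1.2 hold, let $x^*\in X^*$, and let $R\ge2\|x^0-x^*\|$. Then, with probability at least $1-\beta$,*
$$\operatorname{res}(\hat x)\le C(\ln N)^3\left[\frac{\sigma(x^*)}N+L\Big(\frac RN\Big)^\delta\right].$$

*Proof.* **PART 1 (Cost).** By Lemma 2.3, the loops at level $j$ perform at most $K^{m-j+1}\le4q^{2(m-j+1)}$ iterations in total. Each computes one robust mean, at a cost of at most $4Bm^2q^{2j}$ oracle calls. The initial mean costs at most $2BN^2$. The total is at most
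$$16Bm^3q^2N^2+2BN^2 ,$$
and Lemma 2.3 gives the stated bound.

**PART 2 (Accuracy).** At most $\sum_{i=0}^mK^i\le5N^2$ robust means are computed. Each uses samples independent of the past. Apply Lemma 2.2 conditionally on the past and take a union bound. With probability at least $1-\beta$, all the means satisfy the error bound of that lemma. We work on this event.

The initial mean has error at most $6\sigma(x^0)/N$. In a loop at level $j$ we have $\|\Pi c_k-\Pi c\|\le\rho_j$. The mean computed there therefore has error at most
$$\frac{6L\rho_j^\delta}{mq^j}=\frac{6L\rho_0^\delta\,q^{j(\delta-1)}}{m}\le\frac{6L\rho_0^\delta}m .$$
The vector $\tau$ in step 2 is the sum of the initial mean and $m$ such means, whose target values telescope to $T(\Pi c)$. Hence
$$\|\tau-T(\Pi c)\|\le6\sigma(x^0)/N+6L\rho_0^\delta .$$
Moreover, $\|y-\Pi c\|\le\|y-c\|\le\rho_0=R/N$, and $\sigma(x^0)\le\sigma(x^*)+LR^\delta$. By (1.1), Theorem 3.1 applies with
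$$\Delta=6\sigma(x^*)/N+13L(R/N)^\delta .$$
Since $qm^2\le C(\ln N)^3$, the proof is complete. ∎

Solving for $N$ gives the following.

**Corollary 4.2 (Oracle complexity).** *Under the hypotheses of Theorem 4.1, there is $N_\varepsilon=\tilde O\big(1+\sigma(x^*)/\varepsilon+R(L/\varepsilon)^{1/\delta}\big)$ such that every $N\ge N_\varepsilon$ gives $\operatorname{res}(\hat x)\le\varepsilon$ with probability at least $1-\beta$. For $N=N_\varepsilon$, the oracle complexity is*
$$\tilde O\Big(1+\frac{\sigma(x^*)^2}{\varepsilon^2}+R^2\Big(\frac L\varepsilon\Big)^{2/\delta}\Big).$$

## 5. Analysis of Algorithm 2 for an unknown radius

The variance at a distant candidate may be large, so its estimated residual may be misleading. The second term of $V_i$ compensates for this. As in [1], we normalize $L\ge1$.

**Theorem 5.1 (Parameter-free rate).** *Algorithm 2 makes at most $CN^2(\ln N)^7$ oracle calls. Let Assumptions 1.1 and 1.2 hold with $L\ge1$. Let $x^*\in X^*$, $D=\max\{1,\|x^0-x^*\|\}$ and $N\ge D$. Then the output $\hat x$ satisfies*
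$$\mathbb E\,r(\hat x)^2\le CL^2(\ln N)^6\left[\frac{\sigma(x^*)^2}{N^2}+L^2\Big(\frac DN\Big)^{2\delta}\right].$$
*In particular, for $\delta=1$ and $\varepsilon\le1$, it reaches $\mathbb Er(\hat x)^2\le\varepsilon^2$ with $\tilde O\big(L^2(\sigma(x^*)^2+L^2D^2)\,\varepsilon^{-2}\big)$ oracle calls.*

*Proof.* The cost follows from Theorem 4.1. Put
$$A=\sigma(x^*)/N+L(D/N)^\delta,\qquad d_i=\|y_i-x^0\| ,$$
and note that $A\ge LD/N\ge1/N$. Choose $i_*\le I$ with $2D\le2^{i_*}<4D$.

By (1.1) and $D\ge1$, we have $\sigma(y_i)\le\sigma(x^*)+L(D+d_i)$. By Theorem 4.1 and Lemma 2.2, the following hold outside an event of probability at most $(I+1)\beta$:
$$r(y_{i_*})\le C(\ln N)^3A,\qquad \|\tau_i-T(y_i)\|\le6A+6Ld_i/N\quad(1\le i\le I).$$
Since $\Pi$ is nonexpansive and $d_{i_*}\le4D$, these bounds give
$$V_{i_*}\le r(y_{i_*})+34A,\qquad r(y_i)\le6A+6LV_i\quad(1\le i\le I).$$
The selected index has $V_i\le V_{i_*}$. Therefore $r(\hat x)\le CL(\ln N)^3A$.

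On the exceptional event we still have $\|\hat x-x^*\|\le5N$. Using $x^*=\Pi[x^*-T(x^*)]$,
$$r(\hat x)\le2\|\hat x-x^*\|+L\|\hat x-x^*\|^\delta\le15LN .$$
This event contributes at most $225(I+1)L^2N^{-3}\le225L^2A^2$ to $\mathbb Er(\hat x)^2$. ∎

## 6. Lower bounds on the oracle complexity

In this section $X=\mathbb R^d$ and $x^0=0$, so both residuals equal $\|T(x)\|$. A randomized adaptive method *solves* a class of instances with $n$ calls if, on every instance, it makes at most $n$ calls and outputs a point with $\|T\|\le\varepsilon$ with probability at least $3/4$. The classes below include all dimensions, and each instance has a solution $x^*$ with $\|x^*\|\le D$ and $\sigma(x^*)\le\sigma$.

Put $\kappa:=D(L/(8\varepsilon))^{1/\delta}$. We assume that $\kappa$ exceeds a sufficiently large universal constant. The symbol $c_1>0$ denotes a universal constant.

**Theorem 6.1 (Optimality).** *Solving the class defined by Assumptions 1.1 and 1.2 requires*
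$$n\ge c_1\Big(\frac{\sigma^2}{\varepsilon^2}+\frac{\kappa^2}{(\ln\kappa)^2}\Big).$$
*The first term is needed for additive Gaussian noise, and the second for an exact oracle.*

**Theorem 6.2 (Weaker assumptions).** *Let $\delta=1$.*

*(i) Suppose that pseudo-monotonicity is replaced by the Minty condition at $x^*$. Then $n\ge c_1\sigma^2L^2D^2\varepsilon^{-4}$, even for additive Gaussian noise and with unlimited reuse of samples.*

*(ii) Suppose that Assumption 1.1 is replaced by the conditions that $T$ is $L$-Lipschitz and $\sup_x\sigma(x)\le\sigma$, and that each sample may be used only once. Then $n\ge c_1\sigma^2L^2D^2\varepsilon^{-4}(\ln\kappa)^{-2}$.*

### 6.1. A pseudo-monotone chain

For $u\in\mathbb R^d$, set $\Sigma_0(u)=0$ and $\Sigma_i(u)=\sum_{j\le i}e^{-u_j}$. Define
$$w_i(u)=\min\{\Sigma_i(u),1\}-\min\{\Sigma_{i-1}(u),1\},\qquad G(u)=-\big(2\|w(u)\|_1-1\big)_+\frac{w(u)}{\|w(u)\|}.$$
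Thus $w(u)$ keeps the first unit of mass of the vector $(e^{-u_i})_i$.

**Lemma 6.3 (The chain).** *The map $G$ is pseudo-monotone and $4$-Lipschitz, with $\|G\|\le1$. It vanishes at $\ln(2d)\,(1,\dots,1)$. If $u_i\le0$, then $\|G(u)\|=1$, and $G(u)$ depends only on $u_1,\dots,u_i$ and vanishes beyond coordinate $i$.*

*Proof of Theorem 6.1.* For the first term, take $d=1$ and
$$T_\pm(x)=2\varepsilon\max\{-2,\min\{x/D,2\}\}\mp2\varepsilon,\qquad F(\xi,x)=T_\pm(x)+\xi,\qquad \xi\sim\mathsf N(0,\sigma^2).$$
These operators are monotone and vanish at $\pm D$. They are $(L,\delta)$-Hölder because $8\varepsilon\le LD^\delta$. No point has residual at most $\varepsilon$ for both.

All oracle answers are determined by the queries and by $n$ variables $\xi_j\mp2\varepsilon$. The two laws of these variables have Kullback–Leibler divergence $8n\varepsilon^2/\sigma^2$. Success forces their total variation distance to be at least $1/2$. Pinsker's inequality gives $n\ge\sigma^2/(16\varepsilon^2)$.

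For the second term, take $d=\lfloor\kappa^2/(3\ln\kappa)^2\rfloor$ and $h=D/\kappa$. Let $U=\operatorname{diag}(\zeta_1,\dots,\zeta_d)$ have independent uniform signs, and put
$$T(x)=2\varepsilon\,UG(Ux/h). \tag{6.1}$$
By Lemma 6.3, $T$ is pseudo-monotone and has a zero of norm $h\sqrt d\ln(2d)\le D$. Also,
$$\|T(x)-T(y)\|\le8\varepsilon\min\{1,\|x-y\|/h\}\le L\|x-y\|^\delta .$$

Strengthen the exact oracle as follows. At a query $x$, it reveals $\zeta_1,\zeta_2,\dots$ up to the first index $i$ with $\zeta_ix_i\le0$. If there is no such index, it reveals all the signs. This information determines $T(x)$.

Given the past, the unrevealed signs are independent and uniform. Each one ends the scan with probability at least $1/2$. So a query reveals at most two new signs in expectation.

Treat the output as one more query. It can be successful only if it reveals all $d$ signs, since otherwise $\|T\|=2\varepsilon$ there. Markov's inequality gives $3/4\le2(n+1)/d$, which proves the second term. ∎

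*Proof of Theorem 6.2(ii).* Use (6.1) with $F(\xi,x)=\xi T(x)/p$, where $\xi$ is Bernoulli with mean $p=4\varepsilon^2/(\sigma^2+4\varepsilon^2)$. The variance is at most $\sigma^2$. Signs need to be revealed only when $\xi=1$. The preceding argument now gives $3/4\le2(pn+1)/d$, so $n\ge d/(4p)$. ∎

### 6.2. The Minty condition

We use the following result of Rubinstein [23, Corollary 4.4], rescaled to the cube $\mathcal Q_k=[0,k^{-1/2}]^k$.

**Theorem 6.4 (Rubinstein).** *There is $c_0\in(0,1)$ with the following property. Suppose that a randomized algorithm, given query access to any $(1/c_0)$-Lipschitz map $f:\mathcal Q_k\to\mathcal Q_k$, finds $u$ with $\|f(u)-u\|\le c_0$ with probability at least $2/3$. Then it needs $2^{\Omega(k)}$ queries.*

*Proof of Theorem 6.2(i).* Let $f$ be such a map and let $e\in\{\pm k^{-1/2}\}^k$. Set
$$h=\frac{4\varepsilon}{c_0^2L},\qquad \lambda=\frac{4\varepsilon h}{c_0D^2},\qquad \bar u=\Pi_{\mathcal Q_k}(u/h),\qquad H(u)=\frac\varepsilon{c_0}\big(\bar u-f(\bar u)\big).$$
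Then $H$ is $(L/2)$-Lipschitz and $\|H\|\le\varepsilon/c_0$. The projection inequality $\langle\bar u-f(\bar u),u/h-\bar u\rangle\ge0$ gives
$$\langle H(u),u\rangle\ge-\varepsilon h/c_0=-\lambda D^2/4 .$$

On $\mathbb R^k\times\mathbb R^k$, define
$$T(u,v)=\Big(\min\Big\{1,\frac{4\|v-De\|^2}{D^2}\Big\}H(u),\ \lambda(v-De)\Big).$$
Let $F(\xi,\cdot)=T+(0,\xi)$ with $\xi\sim\mathsf N(0,\sigma^2I/k)$. The point $x^*=(0,De)$ is a zero of $T$, and the bound on $\langle H(u),u\rangle$ gives the Minty condition at $x^*$. The Lipschitz constant of $T$ is at most $L/2+4\varepsilon/(c_0D)+\lambda$, which is at most $L$ because $\kappa$ is large.

Suppose that a method solves this class with
$$n\le\frac{\sigma^2}{4\lambda^2D^2}=\frac{c_0^6\,\sigma^2L^2D^2}{1024\,\varepsilon^4}$$
calls. Call $(u,v)$ *near* if $\|v-De\|<D/2$. At a point that is not near, the oracle returns $(H(u),\lambda v+Y_j)$, where $Y_j=\xi_j-\lambda De$. Consider the auxiliary run in which every query is answered by this formula. Let $\mathcal E_e$ be the event that some query or the output of this run is near. Outside $\mathcal E_e$, the auxiliary run coincides with the true run.

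Let $\mathbb P_e$ be the actual law, and let $\mathbb P_0$ be the law under which $Y_1,\dots,Y_n$ are centered. Under $\mathbb P_0$, the auxiliary run does not depend on $e$. A near point satisfies $\langle v,e\rangle>\frac{\sqrt3}2\|v\|$. Hoeffding's inequality therefore bounds the average of $\mathbb P_0(\mathcal E_e)$ over uniform $e$ by $(n+1)\exp(-3k/8)$.

The likelihood ratio $d\mathbb P_e/d\mathbb P_0$ has second moment $\exp(nk\lambda^2D^2/\sigma^2)\le\exp(k/4)$ under $\mathbb P_0$. By the Cauchy–Schwarz inequality, the average of $\mathbb P_e(\mathcal E_e)$ is at most $\sqrt{n+1}\exp(-k/16)$. This is below $1/12$ for large $k$.

Hence, for uniform $e$, the auxiliary run outputs a point with $\|H(u)\|\le\varepsilon$ with probability at least $2/3$. For such a point, $\|f(\bar u)-\bar u\|\le c_0$. The run can be simulated with $n$ queries to $f$, and $n$ does not depend on $k$. For large $k$ this contradicts Theorem 6.4. ∎

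## 7. Discussion on the complexity constants

When $R$ is of the order of $D$, Corollary 4.2 and Theorem 6.1 match up to logarithms in all of $\varepsilon$, $\sigma$, $L$ and $D$. Thus, up to logarithms, the stochastic problem costs as much as the noiseless problem plus the estimation of one mean to accuracy $\varepsilon$. Like the bounds in [1], ours involve the variance only at a solution. Step 2 is executed at most $4N^2$ times. For $\delta=1$ this is $\tilde O(\varepsilon^{-2})$, which is the iteration complexity of [1] up to logarithms.

Some limitations remain.

- We do not determine the optimal logarithmic factors. For $\delta=1$ and $Q=2+(\sigma(x^*)+LR)/\varepsilon$, Theorem 4.1 gives $O(Q^2(\ln Q)^{11}\ln(Q/\beta))$ calls.
- Algorithm 2 pays an extra factor $L$ in the residual for not knowing $R$. We do not know whether this factor can be removed.
- We treat the sample-free subproblem (1.2) as solved exactly. When $\mu>0$, it reads $y=\Pi[c-\rho_0\tau/\mu]$ with $\|y-c\|=\rho_0$, which is a scalar equation in $\mu$. For $X=\mathbb R^d$ it is explicit, with $\mu=\|\tau\|$.
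- Our results concern the output for a given budget. Unlike [1], we do not study convergence of an infinite sequence of iterates.

## Appendix

*Proof of Lemma 2.2.* Put $v'=v/\sqrt b$. Call an average *good* if it is within $2v'$ of $\mathbb EZ$. By Chebyshev's inequality, each average is good with probability at least $3/4$. By Hoeffding's inequality, more than half are good with probability at least $1-e^{-B/8}$. In that case the selected ball has radius at most $4v'$ and contains a good average. Its center is then within $6v'$ of $\mathbb EZ$. ∎

*Proof of Lemma 2.3.* Put $\lambda=\ln(em)$ and $q_m=40m\lambda\le q$. Then $m\le m\ln q=\ln N$ and $q_m\le40m\ln q_m\le40\ln N$. The maximality of $m$ gives $q<q_{m+1}^{1+1/m}\le Cq_m$.

We have $\bar P=1024qm^3$. The function $q\mapsto\ln(1024qm^3)/q$ is decreasing for $q\ge40$, and $\ln(1024q_mm^3)\le11\lambda$. Hence $3\ln\bar P/q\le33/(40m)$. Since $(1-\omega)^{-2}\le1+3\omega$,
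$$\frac K{q^2}\le1+\frac3{8m}+\frac{33}{40m}+\frac2{q^2}\le1+\frac{1.21}m .$$
The last claim follows from $e^{1.21}<4$. ∎

*Proof of Lemma 6.3.* Note that $w(u)\ne0$ and $\|w(u)\|_1=\min\{\Sigma_d(u),1\}$. This gives the bound on $\|G\|$ and the stated zero. If $u_i\le0$, then $\Sigma_i(u)\ge1$, which gives the last assertion.

The map $w$ is locally Lipschitz, and it is smooth off the null sets $\{\Sigma_i=1\}$. Where $\Sigma_{i-1}<1<\Sigma_i$, its derivative in a direction $v$ is
$$\Big(-w_1v_1,\ \dots,\ -w_{i-1}v_{i-1},\ \sum_{j<i}w_jv_j,\ 0,\ \dots,\ 0\Big).$$
Where $\Sigma_d<1$, it is $(-w_jv_j)_j$. In both cases its norm is at most $\sqrt2\|w\|\|v\|$. So $w/\|w\|$ is $\sqrt2$-Lipschitz. The scalar factor in $G$ is $2$-Lipschitz and lies in $[0,1]$. Thus $G$ is $4$-Lipschitz.

For pseudo-monotonicity, write $w_i(u)=\gamma_i(u)e^{-u_i}$. Each vector $\gamma(u)$ has the form $(1,\dots,1,t,0,\dots,0)$ with $t\in(0,1]$. These vectors are therefore totally ordered coordinatewise. The convex functions $\phi_\gamma(u)=\sum_i\gamma_ie^{-u_i}$ satisfy
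$$\nabla\phi_{\gamma(u)}(u)=-w(u),\qquad \phi_{\gamma(u)}(u)=\min\{\Sigma_d(u),1\}.$$

Suppose that $\langle G(u),u'-u\rangle\ge0$, and put $\gamma=\gamma(u)$ and $\gamma'=\gamma(u')$. We may assume $G(u')\ne0$, so that $\phi_{\gamma'}(u')>1/2$. By convexity, it suffices to prove $\phi_{\gamma'}(u)\le\phi_{\gamma'}(u')$.

If $G(u)=0$, this holds because $\phi_{\gamma'}(u)\le\Sigma_d(u)\le1/2$.

If $G(u)\ne0$, convexity gives $\phi_\gamma(u')\ge\phi_\gamma(u)$. Suppose that $\gamma'\ge\gamma$ and $\gamma'\ne\gamma$. Then $\gamma\ne(1,\dots,1)$, so $\phi_\gamma(u)=1$. This leads to the contradiction $1\ge\phi_{\gamma'}(u')>\phi_\gamma(u')\ge1$. Hence $\gamma'\le\gamma$, and
$$\phi_{\gamma'}(u)\le\phi_\gamma(u)\le\min\{\phi_\gamma(u'),1\}\le\min\{\Sigma_d(u'),1\}=\phi_{\gamma'}(u').\qquad∎$$

## References

1. A. N. Iusem, A. Jofré, R. I. Oliveira, P. Thompson, *Variance-based extragradient methods with line search for stochastic variational inequalities*, SIAM J. Optim. 29 (2019).
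2. A. N. Iusem, A. Jofré, R. I. Oliveira, P. Thompson, *Extragradient method with variance reduction for stochastic variational inequalities*, SIAM J. Optim. 27 (2017).
3. R. I. Boţ, P. Mertikopoulos, M. Staudigl, P. T. Vuong, *Minibatch forward-backward-forward methods for solving stochastic variational inequalities*, Stoch. Syst. 11 (2021).
4. G. Kotsalis, G. Lan, T. Li, *Simple and optimal methods for stochastic variational inequalities, I: Operator extrapolation*, SIAM J. Optim. 32 (2022).
5. A. Alacaoglu, J.-H. Kim, *Solving stochastic variational inequalities without the bounded variance assumption*, arXiv:2602.05531.
6. Z. Xiao, U. V. Shanbhag, Y. Xie, *Stochastic linesearch methods for stochastic variational inequality problems: Parameter-free schemes and non-monotone variants*, arXiv:2610.41065.
7. H. Zhang et al., *Colombo: A frontier-to-frontier autoresearch system for oracle-based optimization*, arXiv:2611.23080, Section 3.3.
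8. C. D. Dang, G. Lan, *On the convergence properties of non-Euclidean extragradient methods for variational inequalities with generalized monotone operators*, Comput. Optim. Appl. 60 (2015).
9. X. Cai, C. Song, C. Guzmán, J. Diakonikolas, *Stochastic Halpern iteration with variance reduction for stochastic monotone inclusions*, NeurIPS 2022.
10. L. Chen, L. Luo, *Near-optimal algorithms for making the gradient small in stochastic minimax optimization*, J. Mach. Learn. Res. 25 (2024).
11. Y. Ji, G. Lan, J. Zhu, *Computation of strong solutions to stochastic variational inequalities*, arXiv:2609.04188.
12. A. Alacaoglu, *How to make the gradient mapping small for constrained stochastic min-max problems and beyond*, arXiv:2609.08380.
13. S. Lee, D. Kim, *Accelerated algorithms for stochastic monotone inclusions with fixed queries*, arXiv:2609.35631.
14. Z. Allen-Zhu, *How to make the gradients small stochastically*, NeurIPS 2018.
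15. A. N. Iusem, B. F. Svaiter, *A variant of Korpelevich's method for variational inequalities with a new search strategy*, Optimization 42 (1997).
16. M. V. Solodov, B. F. Svaiter, *A new projection method for variational inequality problems*, SIAM J. Control Optim. 37 (1999).
17. Y. Carmon, A. Jambulapati, Q. Jiang, Y. Jin, Y. T. Lee, A. Sidford, K. Tian, *Acceleration with a ball optimization oracle*, NeurIPS 2020.
18. D. Zhou, P. Xu, Q. Gu, *Stochastic nested variance reduction for nonconvex optimization*, NeurIPS 2018.
19. A. S. Nemirovski, D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.
20. D. Hsu, S. Sabato, *Loss minimization and parameter estimation with heavy tails*, J. Mach. Learn. Res. 17 (2016).
21. G. Braun, C. Guzmán, S. Pokutta, *Lower bounds on the oracle complexity of nonsmooth convex optimization via information theory*, IEEE Trans. Inform. Theory 63 (2017).
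22. Y. Arjevani, Y. Carmon, J. C. Duchi, D. J. Foster, N. Srebro, B. Woodworth, *Lower bounds for non-convex stochastic optimization*, Math. Program. 199 (2023).
23. A. Rubinstein, *Settling the complexity of computing approximate two-player Nash equilibria*, FOCS 2016; full version arXiv:1606.04550.
24. F. Facchinei, J.-S. Pang, *Finite-Dimensional Variational Inequalities and Complementarity Problems*, Springer, 2003.
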